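\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{point}[thm]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}

\begin{document}
\title{Symmetric Powers of Products of Brauer Severi Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

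\begin{abstract}
Let $X$ be a product of Brauer Severi varieties over a field $k$ of characteristic zero. Suppose that the factors generate a cyclic subgroup of $Br(k)$, with a generator of index $n$. We prove that the classes of $\Sym^dX$ in the Grothendieck ring of $k$-varieties converge, at a linear rate, as $d$ runs through a residue class modulo $n$. This holds $\LL$-adically and, after normalization, in the dimension filtration. There is no restriction on $n$. We also prove that, already for one Brauer Severi variety of index $p^2$ with $p$ an odd prime, these classes need not be polynomials in the classes of twisted flag varieties and finite extensions of $k$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{point}[Notation]
All base fields have characteristic zero. A variety is a reduced quasi-projective scheme over a field, possibly reducible. As in \cite{hogadi}, $M(S)$ is the Grothendieck ring of finite type schemes over a noetherian scheme $S$, and we put $\LL=[\A^1]$. An element of $M(k)[\LL^{-1}]$ has \emph{dimension at most $e$} if it is an integral combination of elements $[Y]\LL^{-i}$ with $\dim Y-i\leq e$.

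A \emph{twisted flag variety} is a variety of flags of right ideals, of fixed dimensions, in a central simple algebra. We write $H(k)\subset M(k)$ for the subring generated by $\LL$, the twisted flag varieties of all central simple $k$-algebras, and the spectra of all finite extensions of $k$.
\end{point}

\noindent We prove the following.

\begin{thm}\label{mainthm}
Let $X=\prod P_i$ be a finite product of Brauer Severi varieties over $k$. Assume that the subgroup of $Br(k)$ generated by the $P_i$ is also generated by one Brauer Severi variety $P$, of dimension $n-1$. Let $d\geq 0$ and $N=\lceil (d+1)/2\rceil$.
\begin{enumerate}
\item[(i)] The difference $[\Sym^{d+n}X]-[\Sym^dX]$ lies in $\LL^N M(k)$.
\item[(ii)] The difference
$$\frac{[\Sym^{d+n}X]}{\LL^{(d+n)\dim X}}-\frac{[\Sym^dX]}{\LL^{d\dim X}}$$
has dimension at most $-N$.
\end{enumerate}
On the other hand:
\begin{enumerate}
\item[(iii)] For every odd prime $p$ there are a field $k\supset\C$ and a Brauer Severi variety $P$ of dimension $p^2-1$ over $k$ such that $[\Sym^{p^2}P]\notin H(k)$.
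\end{enumerate}
\end{thm}

Relations in $M(k)$ between products of conics were studied by Koll\'ar \cite{kollar}, and between products of Brauer Severi surfaces by Hogadi \cite{hogadi}. In both cases the subgroup generated in $Br(k)$ governs the answer. Symmetric powers are harder, because they also record which finite extensions split the factors. Part (iii) shows that they lead out of the subring generated by all Brauer Severi varieties, and even out of $H(k)$. Parts (i) and (ii) show that they stabilize all the same.

Convergence as in (ii) is the motivic stabilization of symmetric powers considered by Vakil and Wood \cite{vw}, taken here along arithmetic progressions. Its $\LL$-adic analogue was studied by Litt \cite{litt1}, who showed that it fails for some surfaces. Both are consequences one would expect from a positive answer, with the usual denominators, to the following question.

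\begin{ques}[see \cite{shein}]\label{ques}
Is Kapranov's zeta function $\sum_d[\Sym^dP]t^d$ rational for every Brauer Severi variety $P$?
\end{ques}

\noindent The closest earlier results are these.
\begin{enumerate}
\item The answer is yes for conics (see \cite{litt2}).
\item The stable birational class of $\Sym^dP$ depends only on the greatest common divisor of $d$ and the index of $P$ (see \cite{kollar2}).
\item The zeta function is rational modulo $\LL$. For $d$ prime to $\dim P+1$, the class of $\Sym^dP$ is known in the $\LL$-adic completion of $M(k)$ (see \cite{shein}).
\end{enumerate}
By (\ref{mainthm})(i), the zeta function of every Brauer Severi variety is rational modulo every power of $\LL$, always with the same denominator $1-t^n$.

\begin{rem}
We do not settle (\ref{ques}) in $M(k)$ itself. Part (iii) only excludes a rational expression with coefficients in $H(k)$. Nor do we settle the main problem left open in \cite{hogadi}, Amitsur's conjecture on birational equivalence \cite{amitsur}; see \cite{kollar3} for the case where the index is not a prime power.
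\end{rem}

\section{Preliminaries on Symmetric Powers}

We often use that, in characteristic zero, a morphism of varieties which is bijective on geometric points is a piecewise isomorphism.

\begin{lem}\label{pointwise}
Let $S$ be noetherian and $a\in M(S)$. If the image of $a$ in $M(k(s))$ is zero (resp.\ divisible by $\LL^N$) for every $s\in S$, then so is $a$.
\end{lem}
\begin{proof}
By \cite[2.3]{hogadi}, the Grothendieck ring of the function field of an integral scheme is the direct limit of the rings of its nonempty open subsets. So the conclusion holds over a nonempty open subset of $S$. Apply noetherian induction to the complement.
\end{proof}

In particular, if every fibre of a morphism $Y\to B$ has class $\LL^e$ over its residue field, then $[Y]=[B]\LL^e$.

\begin{point}[Zeta functions]
The map $[Y]\mapsto\sum_j[\Sym^jY]t^j$ extends to a homomorphism
$$a\mapsto Z_a(t)=\sum_{j\geq0}\sigma^j(a)t^j$$
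from $(M(k),+)$ to $1+tM(k)[[t]]$. Totaro's lemma \cite[Lemma 4.4]{gottsche} gives $Z_{\LL a}(t)=Z_a(\LL t)$. This formula also extends $Z$ to $M(k)[\LL^{-1}]$. Solving degree by degree, one writes any series with constant term $1$ uniquely as $\prod_{m\geq1}Z_{a_m}(t^m)$.
\end{point}

\begin{point}[Two filtrations]\label{filt}
To treat (i) and (ii) together, we give the symbols $q$, $\sF^N$ and $\{Y\}$ two meanings. Here $Y$ is an irreducible variety.
\begin{enumerate}
\item[(A)] $q=\LL$, $\{Y\}=[Y]$, and $\sF^N=\LL^NM(k)$.
\item[(B)] $q=\LL^{-1}$, $\{Y\}=[Y]\LL^{-\dim Y}$, and $\sF^N\subset M(k)[\LL^{-1}]$ consists of the elements of dimension at most $-N$.
\end{enumerate}
In both cases $\{Y\}\in\sF^0$, $q\in\sF^1$, $\sF^N\sF^{N'}\subset\sF^{N+N'}$ and $\{\P^e\}=1+q+\dots+q^e$. Moreover
\begin{equation}\label{sigmaF}
\sigma^j(\sF^N)\subset\sF^{jN}.
\end{equation}
In case (A) this is Totaro's lemma. In case (B) it is clear for the generators $[Y]\LL^{-i}$, and it is preserved by sums and negatives because $Z$ is a homomorphism.
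\end{point}

\begin{point}[Centered configurations]
A \emph{graded variety} is a sequence $A=(A_d)_{d\geq0}$ of varieties with $A_0=\Spec k$. An \emph{$A$-configuration} is a finite set of points $x\in\A^1$, each labelled by a point of some $A_{m(x)}$ with $m(x)>0$. Its \emph{degree} is $\sum m(x)$, and it is \emph{centered} if $\sum m(x)x=0$. For $d>0$, the centered configurations of degree $d$ form the variety
$$C_d(A)=\coprod_{\sum mj_m=d}\Big(U_{(j_m)}\times\prod_mA_m^{j_m}\Big)\Big/\prod_m\mathfrak S_{j_m}.$$
Here $U_{(j_m)}\subset\prod_m\A^{j_m}$ is the locus where the coordinates $x_{m,i}$ are distinct and $\sum mx_{m,i}=0$.
\end{point}

After multiplication by $\LL$, the next formula is a case of the power structure of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{gzlm}. We need the centered form because $\LL$ cannot be cancelled in $M(k)$.

\begin{prop}\label{euler}
Write $\sum[A_d]t^d=\prod_mZ_{a_m}(t^m)$. Then for $d>0$
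$$[C_d(A)]=\sum_{\sum mj_m=d}\LL^{(\sum j_m)-1}\prod_m\sigma^{j_m}(a_m).$$
\end{prop}
\begin{proof}
The rule $f*g=f+g+\LL fg$ makes $tM(k)[[t]]$ an abelian group. Put
$$c(A)=\sum_{d>0}[C_d(A)]t^d,\qquad z_a(t)=\sum_{j>0}\LL^{j-1}\sigma^j(a)t^j.$$
Then $z_{a+b}=z_a*z_b$. We must show that $c(A)$ is the $*$-product of the series $z_{a_m}(t^m)$.

An $(A\times B)$-configuration is a pair consisting of an $A$-configuration and a $B$-configuration. Suppose that both are nonempty and that the pair is centered. Their weighted sums are then $y$ and $-y$ for an arbitrary $y\in\A^1$, and each has a unique centered translate. Hence $c(A\times B)=c(A)*c(B)$.

Let $\Sigma_m(Y)$ be the graded variety which is $\Sym^jY$ in degree $mj$ and is empty in other degrees. Then $C_{mj}(\Sigma_m(Y))$ is piecewise isomorphic to the locus in $\Sym^j(Y\times\A^1)$ where the second coordinates have sum zero. The geometric fibre of $\Sym^j(Y\times\A^1)\to\Sym^jY$ over a cycle $\sum e_iy_i$ is $\prod\Sym^{e_i}\A^1=\prod\A^{e_i}$, with the elementary symmetric functions as coordinates. The Galois group permutes the factors, and the sum is a nonzero invariant linear form. By Hilbert 90, each fibre of our locus has class $\LL^{j-1}$. Thus $c(\Sigma_m(Y))=z_{[Y]}(t^m)$.

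Finally, there are varieties $Y_m$ and $Y_m'$ such that
$$A\times\prod_m\Sigma_m(Y'_m)\cong\prod_m\Sigma_m(Y_m).$$
Indeed, in degree $m$ the two sides are $Y'_m\amalg W$ and $Y_m\amalg W'$, where $W$ and $W'$ depend only on $A$ and the earlier choices. Take $Y_m=W$ and $Y'_m=W'$. By uniqueness $a_m=[Y_m]-[Y'_m]$, and the two formulas above give the result.
\end{proof}

\section{Submodules of $V[x]$}

For a vector bundle on a curve, the Quot scheme is an Euler product of punctual Quot schemes, and both have known classes (see \cite{bfp}). We twist this comparison by a Brauer Severi variety.

\begin{point}
Let $P$ be a Brauer Severi variety of dimension $n-1$ and let $V=k^n$. Choose a $PGL(V)$-torsor $\tau$ which twists the variety of hyperplanes of $V$ into $P$. For a $PGL(V)$-variety $Y$, write ${}^\tau Y$ for its twist.

For $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$, consider the flags $V_0\subset V_1\subset\cdots\subset V$ with $\dim V_j=\#\{i:\lambda_i\leq j\}$. Let $\Fl_\lambda$ be the twist of the variety of such flags. Put $|\lambda|=\sum\lambda_i$ and
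$$\delta(\lambda)=\sum_{i<i'}\max(\lambda_i-\lambda_{i'}-1,0),\qquad \nu(\lambda)=\sum_{i,i'}\min(\lambda_i,\lambda_{i'}).$$
Since $\dim\Fl_\lambda$ is the number of pairs $i<i'$ with $\lambda_i\neq\lambda_{i'}$, we have
\begin{equation}\label{numerics}
\dim\Fl_\lambda+\delta(\lambda)=\sum_{i<i'}(\lambda_i-\lambda_{i'})=n|\lambda|-\nu(\lambda),\qquad\nu(\lambda)\geq|\lambda|.
\end{equation}

Let $Q_d$ be the variety of submodules $\Lambda\subset V[x]$ of colength $d$. Let $Q_d^{nil}$ (resp.\ $Q_d^0$) be the closed subvariety on which $x$ acts on $V[x]/\Lambda$ nilpotently (resp.\ with trace zero). The group $PGL(V)$ acts on all three.
\end{point}

\begin{lem}\label{local}
$[{}^\tau Q_d^{nil}]=\sum_{|\lambda|=d}[\Fl_\lambda]\LL^{\delta(\lambda)}$.
\end{lem}
\begin{proof}
Assume $d>0$. By the theory of elementary divisors, the orbits of $GL_n(k[x]/x^d)$ on $Q_d^{nil}$ are those of the submodules $\bigoplus x^{\lambda_i}k[x]$ with $|\lambda|=d$. The orbit of type $\lambda$ has dimension $\sum_{i<i'}(\lambda_i-\lambda_{i'})$.

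Send $\Lambda$ to the flag in which $V_j$ consists of the coefficients of $x^j$ in the elements of $\Lambda\cap x^jV[x]$. This map is equivariant for reduction modulo $x$. A constant matrix preserving the flag also preserves $\sum x^jV_j$. So each fibre is one orbit of the unipotent group of matrices congruent to $1$ modulo $x$. By (\ref{numerics}) it has dimension $\delta(\lambda)$.

After twisting, each fibre is still a homogeneous space of a unipotent group over a field of characteristic zero. It is therefore an affine space \cite{rosenlicht}, and (\ref{pointwise}) applies.
\end{proof}

\begin{lem}\label{global}
$[{}^\tau Q_d^0]=\sum_{|\lambda|=d}[\Fl_\lambda]\LL^{\nu(\lambda)-1}$ for $d>0$.
\end{lem}
\begin{proof}
This time let $V_j$ consist of the coefficients of $x^j$ in the elements of $\Lambda$ of degree at most $j$. This flag has some type $\lambda$ with $|\lambda|=d$. The type stratifies $Q_d$, and each stratum maps equivariantly to its flag variety.

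Fix a flag and a decomposition $V=\bigoplus W_j$ with $V_j=W_0\oplus\dots\oplus W_j$. The subspace $R=\bigoplus_i\bigoplus_{e<i}x^eW_i$ is a complement to every $\Lambda$ with this flag. For $w\in W_j$, division with remainder gives a unique element $x^jw+r(w)\in\Lambda$ with $r(w)\in R$, and $\deg r(w)<j$. Thus $r$ lies in
$$\bigoplus_{i,j}\ \bigoplus_{0\leq e<\min(i,j)}x^e\Hom(W_j,W_i),$$
which has dimension $\nu(\lambda)$.

Conversely, take any $r$ in this space, and let $w$ run through bases of the $W_j$. The vectors $x^jw+r(w)$ form a matrix with monic determinant of degree $d$. The submodule they generate has colength $d$. Its flag contains the given flag, and so equals it. The determinant is the characteristic polynomial of $x$ on the quotient. Hence the trace of $x$ is minus the sum over $j\geq1$ of the traces of the components of $r$ in $x^{j-1}\Hom(W_j,W_j)$. This is a nonzero linear form in $r$.

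So the fibre of $Q^0_d$ over the flag is parametrized bijectively by a linear representation of $(\prod GL(W_j))/\G_m$ of dimension $\nu(\lambda)-1$. Over the residue field of any point of $\Fl_\lambda$ the torsor $\tau$ reduces to this subgroup, because a flag of right ideals in a central simple algebra splits. The twist of a linear representation is a vector space. Now use (\ref{pointwise}).
\end{proof}

\begin{thm}\label{factor}
In each of the cases {\rm(A)} and {\rm(B)} of (\ref{filt}), there are elements $c_m\in\sF^{m-1}$, $m\geq2$, such that
$$\sum_\lambda\{\Fl_\lambda\}\,q^{\delta(\lambda)}t^{|\lambda|}=Z_{\{P\}}(t)\prod_{m\geq2}Z_{c_m}(t^m).$$
\end{thm}
\begin{proof}
Let $A_d={}^\tau Q^{nil}_d$. By (\ref{local}) we can write
\begin{equation}\label{eqloc}
\sum_d[A_d]t^d=\sum_\lambda[\Fl_\lambda]\LL^{\delta(\lambda)}t^{|\lambda|}=\prod_{m\geq1}Z_{a_m}(t^m),\qquad a_1=[P].
\end{equation}
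Decompose $V[x]/\Lambda$ according to its support, and translate each summand to the origin. This identifies ${}^\tau Q_d^0$ piecewise with $C_d(A)$. So (\ref{euler}) and (\ref{global}) give, for $d>0$,
\begin{equation}\label{eqglob}
\sum_{|\lambda|=d}[\Fl_\lambda]\LL^{\nu(\lambda)-1}=\sum_{\sum mj_m=d}\LL^{(\sum j_m)-1}\prod_m\sigma^{j_m}(a_m).
\end{equation}

\emph{Case} (A). We show by induction that $\LL^{d-1}$ divides $a_d$. It divides the left side of (\ref{eqglob}), since $\nu(\lambda)\geq d$. One term on the right is $a_d$. Every other term involves only the $a_m$ with $m<d$. By (\ref{sigmaF}), such a term is divisible by $\LL$ to the power
$$\sum j_m-1+\sum j_m(m-1)=d-1.$$
So $\LL^{d-1}$ divides $a_d$, and (\ref{eqloc}) is the required formula with $c_m=a_m$.

\emph{Case} (B). By (\ref{numerics}), $\dim A_d\leq d(n-1)$. Induction on $m$ in (\ref{eqloc}) shows that $a_m$ has dimension at most $m(n-1)$. Therefore $c_m=\LL^{1-nm}a_m$ lies in $\sF^{m-1}$, and $c_1=\{P\}$. Multiplying (\ref{eqglob}) by $\LL t^d$ and summing, we get
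$$\sum_\lambda[\Fl_\lambda]\LL^{\nu(\lambda)}t^{|\lambda|}=\prod_{m\geq1}Z_{\LL a_m}(t^m).$$
Replace $t$ by $\LL^{-n}t$ and use (\ref{numerics}).
\end{proof}

\section{A Measure with Values in Galois Modules}

This section is needed only for (\ref{mainthm})(iii).

\begin{point}[The Serre invariant]
Let $K=\kappa((x))$. A weak N\'eron model of a smooth proper $K$-variety is a smooth separated $\kappa[[x]]$-model of finite type to which all points over unramified extensions extend. Nicaise \cite[Theorem 5.4]{nicaise} constructs a ring homomorphism
$$\mathrm S:M(K)\to M(\kappa)/(\LL-1),\qquad \mathrm S(\LL)=1,$$
which sends a smooth proper variety to the class of the special fibre of any weak N\'eron model.
\end{point}

\begin{lem}[well-known]\label{fixed}
Assume $\kappa\supset\C$. Let $\mu_e$ act on a $\kappa$-variety $Y$, and let $Y'$ be the twist of $Y_K$ by $K(x^{1/e})/K$. Then $\mathrm S([Y'])=[Y^{\mu_e}]$.
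\end{lem}
\begin{proof}
Both sides are additive. By equivariant compactification and resolution we may assume that $Y$ is smooth and projective. Put $s=x^{1/e}$. Take the Weil restriction of $Y_{\kappa[[s]]}$ to $\kappa[[x]]$, and then the fixed locus of $\mu_e$, as in \cite{edixhoven}. This scheme is smooth with generic fibre $Y'$. It is a weak N\'eron model because $Y$ is proper. Its special fibre parametrizes the equivariant maps $\Spec\kappa[s]/(s^e)\to Y$. Truncation presents this fibre as a tower of torsors under vector bundles over $Y^{\mu_e}$.
\end{proof}

\begin{point}\label{rho}
Fix an odd prime $p$, and put
$$F=\C((y_1))((y_2)),\qquad k=F((x_1))((x_2)),\qquad\sG=\Gal(\overline F/F)\cong\widehat\Z^2.$$
Let $R(\sG)$ be the Grothendieck ring of finite continuous $\F_p[\sG]$-modules, with relations given by direct sums only. By the Krull--Schmidt theorem, the indecomposable modules form a basis of it.

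The group $M(F)$ is presented by smooth projective varieties and blow-up relations \cite{bittner}. The blow-up and K\"unneth formulas therefore give a ring homomorphism
$$g:M(F)\to R(\sG),\qquad g([Y])=\Big[\bigoplus_iH^i_{et}(Y_{\overline F},\F_p)\Big]\quad(Y\text{ smooth projective}).$$
Since $g(\LL)=1$, we can form $\rho=g\circ\mathrm S\circ\mathrm S:M(k)\to R(\sG)$. Suppose that $B=\mu_e^2$ acts on an $F$-variety $Y$, and let $Y'$ be its twist by $k(x_1^{1/e},x_2^{1/e})/k$. Two applications of (\ref{fixed}) give
\begin{equation}\label{rhofixed}
\rho([Y'])=g([Y^B]).
\end{equation}
Let $\Pi\subset R(\sG)$ be the subring spanned by the permutation modules.
\end{point}

\begin{lem}\label{perm}
$\rho(H(k))\subset\Pi$.
\end{lem}
\begin{proof}
Every central division algebra over $k$ is a tensor product of symbol algebras \cite{tw}. So every central simple $k$-algebra is the twist of a complex matrix algebra by a homomorphism $\Gal(\overline k/k)=\sG\times\widehat\Z^2\to PGL_m(\C)$ with finite image. Thus each generator of $H(k)$ other than $\LL$ is the twist, by a finite abelian group, of a finite set or a complex flag variety $Y$.

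Let $B$ be the image of the factor $\widehat\Z^2$. By (\ref{rhofixed}) it suffices to show that $\sG$ permutes a basis of $H^*(Y^B,\F_p)$. This is clear for a finite set. For a flag variety, $\mathfrak{pgl}_m^B$ surjects onto every tangent space of $Y^B$. So the components of $Y^B$ are projective homogeneous varieties under the identity component of the centralizer of $B$. Their Schubert classes form a basis of the cohomology. Any automorphism of $Y^B$ permutes them, since they are the indecomposable effective classes.
\end{proof}

Let $\Gamma=(\Z/p)^2$, and let $I\subset\Z[\Gamma]$ be the augmentation ideal. Call an $\F_p[\Gamma]$-module \emph{induced} if it is a direct summand of a sum of modules induced from proper subgroups. The next proof uses the standard device of restricting to a generic shifted cyclic subgroup \cite{carlson}.

\begin{lem}\label{lattice}
There is no exact sequence of finite $\F_p[\Gamma]$-modules
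$$0\to I^2/pI^2\to D\to W\to0$$
in which $D$ is induced and $W$ is the direct sum of a trivial module and an induced module.
\end{lem}
\begin{proof}
Let $\gamma_1,\gamma_2$ generate $\Gamma$, and put $u=\gamma_1-1$ and $v=\gamma_2-1$. Extend scalars to $\Omega=\F_p(s)$ and put $\theta=su+v$, so that $\theta^p=0$. For any subgroup $C$ of order $p$, the element $\theta$ generates the maximal ideal of $\Omega[\Gamma/C]$. A module induced from a proper subgroup has a filtration whose quotients are of the form $\F_p[\Gamma/C]$. Hence induced modules become free over $\Omega[\theta]/(\theta^p)$. If the sequence existed, Schanuel's lemma would show that every Jordan block of $\theta$ on $J=I^2\otimes\Omega$ has size $p-1$ or $p$.

We compute $J$. We have $\Z[\Gamma]=\Z[u,v]/(f(u),f(v))$, where $f(u)=(1+u)^p-1$. Put $\mathfrak m=(u,v)$. Comparing linear terms gives $\mathfrak m^2\cap(f(u),f(v))=\mathfrak mf(u)+\mathfrak mf(v)$. So, with $\mathfrak m$ now taken in $\Omega[u,v]$,
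$$J=\mathfrak m^2/(\mathfrak mu^p+\mathfrak mv^p).$$
This surjects onto $\mathfrak m^2/\mathfrak m^{p+1}$. There the cokernel of $\theta$ has dimension $3$ in degree $2$, and dimension $1$ in each of the degrees $3,\dots,p$. So $J$ has at least $p+1$ Jordan blocks. Since $p>2$, the monomial $u^{p-1}v^2$ survives in $J$. Thus $\theta^{p-1}v^2\neq0$, and some block has size $p$. It follows that $\dim J\geq(p+1)(p-1)+1=p^2$. But $I^2$ has rank $p^2-1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of (\ref{mainthm})]
We first prove (i) and (ii). In the notation of (\ref{filt}), they say that
\begin{equation}\label{goal}
\text{the coefficient of $t^{d+n}$ in $(1-t^n)Z_{\{X\}}(t)$ lies in $\sF^N$.}
\end{equation}
Call a series with constant term $1$ \emph{small} if its coefficient of $t^e$ lies in $\sF^{\lceil e/2\rceil}$ for all $e$. Small series form a group under multiplication.\\

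\noindent{\it Step(1)}: Since $m-1\geq m/2$ for $m\geq2$, the product $\prod_{m\geq2}Z_{c_m}(t^m)$ in (\ref{factor}) is small by (\ref{sigmaF}). Adding $(1,\dots,1)$ to $\lambda$ changes neither $\Fl_\lambda$ nor $\delta(\lambda)$. Hence
$$(1-t^n)Z_{\{P\}}(t)=\Phi(t)G(t),\qquad \Phi(t)=\sum_{\lambda_n=0}\{\Fl_\lambda\}q^{\delta(\lambda)}t^{|\lambda|},$$
with $G$ small. If $\lambda_n=0$, the pairs $(i,n)$ alone give $\delta(\lambda)\geq|\lambda|-(n-1)$. For $e+e'=d+n$ we have
$$\max(0,e-n+1)+e'/2\geq(d+1)/2.$$
So the product of $\Phi$ with any small series has its coefficient of $t^{d+n}$ in $\sF^N$. This proves (\ref{goal}) for $X=P$.\\

\noindent{\it Step(2)}: The class of $P$ vanishes on $X$, and the class of each $P_i$ vanishes on $P$. Computing $[X\times P]$ through its two projections, as in \cite[4.1]{hogadi}, gives
$$\{X\}\{\P^{n-1}\}=\{P\}\prod_i\{\P^{\dim P_i}\}.$$
Each $\{\P^e\}$ lies in $1+q\Z[q]$ and is invertible modulo $\sF^N$. So there are integers $b_i$ with
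$$\{X\}\equiv\{P\}\Big(1+\sum_{0<i<N}b_iq^i\Big)\pmod{\sF^N}.$$
By (\ref{sigmaF}), $Z_a\equiv1$ modulo $\sF^N$ whenever $a\in\sF^N$. Thus
$$Z_{\{X\}}(t)\equiv Z_{\{P\}}(t)\prod_{0<i<N}Z_{\{P\}}(q^it)^{b_i}\pmod{\sF^N}.$$
The last product is small, so (\ref{goal}) follows from Step(1).\\

We turn to (iii), with $F$, $k$ and $\rho$ as in (\ref{rho}).\\

\noindent{\it Step(3)}: Let $E=F(y_1^{1/p},y_2^{1/p})$ and $\Gamma=\Gal(E/F)$. Let $Y$ be the projective space of $F$-lines in $E$. It is a toric variety under $T=R_{E/F}\G_m/\G_m$, whose character lattice is $I$. The elements $y_1^{1/p}$ and $y_2^{1/p}$ generate a subgroup $B\cong\mu_p^2$ of $T(F)$. Over $E$ the coordinates of $Y$ are indexed by $\Gamma$. In these coordinates $B$ is the character group of $\Gamma$, acting diagonally.

Let $P$ be the twist of $Y_k$ by $k(x_1^{1/p},x_2^{1/p})/k$. It is the Brauer Severi variety of $(y_1,x_1)_p\otimes(y_2,x_2)_p$, for a suitable choice of root of unity. By (\ref{rhofixed}),
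$$\rho([\Sym^{p^2}P])=g([(\Sym^{p^2}Y)^B]).$$
For a subgroup $B'\subset B$, let $Y_{B'}$ be the locus of points with stabilizer exactly $B'$. An invariant effective zero-cycle is a sum of orbits. Therefore
\begin{equation}\label{orbits}
\sum_d[(\Sym^dY)^B]t^d=\prod_{B'\subset B}Z_{[Y_{B'}/B]}(t^{[B:B']}).
\end{equation}

\noindent{\it Step(4)}: Let $M_0\subset M(F)$ be the $\Z[\LL]$-span of the classes of finite $F$-varieties. It is a subring, it is stable under the $\sigma^j$, and $g(M_0)\subset\Pi$. We claim that $[Y_{B'}/B]\in M_0$ for $B'\neq1$.

For $B'=B$ the locus is $\Spec E$. Let $B'$ have order $p$, and let $C\subset\Gamma$ be its annihilator. The geometric $T$-orbits in $Y$ correspond to the nonempty subsets of $\Gamma$. Those in $Y_{B'}$ correspond to the subsets with at least two elements that lie in one coset of $C$. A nonempty proper subset of a coset has trivial stabilizer in $\Gamma$. It therefore contributes a split torus over $E$, both before and after dividing by $B$.

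The full cosets contribute the torus $T_C=R_{E/E^C}\G_m/\G_m$ over $E^C$. Its character lattice is the augmentation ideal $I_C$ of $\Z[C]$, and that of its quotient by $B$ is $I_C^2$. Since $C$ is cyclic, $I_C^2\cong I_C$, so the quotient is isomorphic to $T_C$. Finally $[T_C]\in M_0$, because $T_C$ is the complement in $\P^{p-1}_{E^C}$ of a disjoint union of split tori over $E$. This proves the claim.

Write $Y_1$ for the locus where $B$ acts freely. Taking the coefficient of $t^{p^2}$ in (\ref{orbits}), we get
$$\rho([\Sym^{p^2}P])\equiv g([Y_1/B])\pmod\Pi,$$
where the congruence is one of additive groups.\\

\noindent{\it Step(5)}: The character lattice of $T/B$ is the kernel of $I\to\Gamma$, which is $I^2$. Choose a smooth projective toric compactification $\overline T$ of $T/B$ over $F$ \cite{chs}. The torus is anisotropic, so no nonzero cone of the fan is stable under $\Gamma$. Likewise no nonempty proper subset of $\Gamma$ is stable under translation. So $Y_1/B$ and $\overline T$ are both disjoint unions of $T/B$ and tori which are defined over fields $F\subsetneq K\subset E$ and split by $E$.

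The value of $g$ on such a torus is a difference of induced $\Gamma$-modules. To see this, compactify the torus over $K$. The cohomology of the compactification, viewed as an $F$-variety, is induced from $\Gal(E/K)$. The boundary is a disjoint union of tori of the same kind and of smaller dimension, so we may use induction.

Now suppose that $[\Sym^{p^2}P]\in H(k)$. By (\ref{perm}) and Step(4), $g([\overline T])$ is an integral combination of permutation $\sG$-modules and induced $\Gamma$-modules. Consider the $\Gamma$-module
$$W=H^2_{et}(\overline T_{\overline F},\F_p)=\operatorname{Pic}(\overline T_E)/p.$$
By the Krull--Schmidt theorem, each indecomposable summand of $W$ is induced or is a summand of $\F_p[\Delta]$, for a finite quotient $\Delta$ of $\sG$. The group $\Delta$ is abelian. So an indecomposable summand of $\F_p[\Delta]$ on which $\sG$ acts through $\Gamma$ is the group algebra of a quotient of $\Gamma$, and is trivial or induced. Hence $W$ is the direct sum of a trivial module and an induced module.

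The divisor sequence of the toric variety $\overline T$ is a sequence of lattices. Modulo $p$ it reads
$$0\to I^2/pI^2\to D\to W\to0,$$
where $D$ is the permutation module on the rays of the fan. No ray is fixed by $\Gamma$, so $D$ is induced. This contradicts (\ref{lattice}).
\end{proof}

\begin{rem}
Part (i) holds in $M(S)$ for Brauer Severi schemes over any noetherian $\mathbb Q$-scheme $S$, with $P$ of relative dimension $n-1$. Symmetric powers commute with base change in characteristic zero, so this follows from the field case and (\ref{pointwise}).
\end{rem}

\end{document}
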